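\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\sd}{\mathsf d}
\newcommand{\bus}{\mathsf b}
\newcommand{\opp}{\operatorname{i}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\title{The global shadow lemma for relatively Anosov groups}
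\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global shadow lemma for the Patterson--Sullivan measures of all
relatively Anosov groups, in every Gromov model. This removes the relatively
Morse hypothesis from a theorem of Kim--Oh. Each cusp contributes a partial
Poincar\'e series. The estimate takes the closed form of Stratmann--Velani in
some model exactly when the peripheral lengths are coarsely ultrametric, or
equivalently when the visual premetric is a quasi-metric. We also give a
necessary and sufficient condition for the measure to be a multiple of the
Hausdorff measure, again with no Morse hypothesis. Examples built from
hypoelliptic polynomials show that the measure can fail to be doubling in
every Gromov model, and that the growth criterion valid for Morse groups is in
general neither necessary nor sufficient.
\end{abstract}

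\maketitle
\tableofcontents

\section{Introduction}

When a discrete group has cusps, Sullivan's shadow lemma \cite{Su79} describes
its Patterson--Sullivan measure only at the scales where a geodesic ray
returns to the thick part. A global shadow lemma supplies the missing scales.
In higher rank such a lemma is known for relatively Morse groups, but not
every relatively Anosov group is relatively Morse. In this paper we prove a
global shadow lemma for all relatively Anosov groups, determine when it has
the classical closed form, and decide when the measure is a Hausdorff measure.

The model result is due to Stratmann--Velani \cite{SV}. Let $\Ga$ be a
geometrically finite Kleinian group with Patterson--Sullivan measure $\nu$.
Let $O_R(o,x)$ be the set of endpoints of the rays from $o$ that meet the
$R$-ball about $x$. If $x$ lies on a ray from $o$ to a limit point, inside a
horoball with stabilizer $P$, then
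\[
 \nu(O_R(o,x))\asymp e^{-\delta_\Ga d(o,x)}\,
 e^{(2\delta_P-\delta_\Ga)d(x,\Ga o)},
\]
where $\delta_\Ga$ and $\delta_P$ are the critical exponents.

\subsection*{The relatively Morse case}
Let $G$ be a connected semisimple real algebraic group, with Cartan projection
$\mu:G\to\fa^+$ and opposition involution $\opp$. Let $\theta=\opp(\theta)$ be
a non-empty set of simple roots. Throughout, $\Ga<G$ is a non-elementary
discrete subgroup that is $\theta$-Anosov relative to $\cP$. We identify its
limit set $\La$ in $G/P_\theta$ with the boundary of any Gromov model $Y$ of
$(\Ga,\cP)$. The definitions are recalled in Section~\ref{sec.prelim}.

For $\psi\in\fa_\theta^*$ put
\[
 N(\ga):=e^{\psi(\mu(\ga))}\qquad\text{and}\qquad
 \bar\psi:=\tfrac12(\psi+\psi\circ\opp).
\]
For $H<\Ga$, let $\delta_\psi(H)$ be the critical exponent of
$\sum_{\ga\in H}N(\ga)^{-s}$. Our only standing assumption on $\psi$ is the
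normalization $\delta_\psi(\Ga)=1$. There is then a unique
$(\Ga,\psi)$-Patterson--Sullivan measure $\nu$ on $\La$ \cite{CZZ}.

The group $\Ga$ is relatively Morse if some Gromov model $Y$ has an
equivariant quasi-isometric embedding $f$ into the symmetric space such that
the asymptotic cone $\mathcal L_f$ of the vectors $\mu(f(x)^{-1}f(y))$ meets
the walls $\ker\alpha$, $\alpha\in\theta$, only at $0$. In that case put
$\sd_\psi(x,y):=\psi(\mu(f(x)^{-1}f(y)))$, and fix $o\in Y$.

\begin{theorem}[{Kim--Oh \cite[Theorem 1.4]{KO}, Wang \cite{W2}}]\label{thm.KO}
Suppose that $\Ga$ is relatively Morse and $\psi>0$ on $\mathcal L_f-\{0\}$.
For large $R$, and for $x\in[o,\xi]$ in a horoball whose stabilizer is
conjugate to $P\in\cP$,
\[
 \nu(O_R(o,x))\asymp e^{-\sd_\psi(o,x)+\sd_\psi(\Ga o,x)}\,
 e^{2(\delta_{\bar\psi}(P)-1)\sd_{\bar\psi}(\Ga o,x)}.
\]
\end{theorem}

Kim--Oh proved this with an additional polynomial factor, and Wang showed that
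the factor is trivial. Reyes--Wang \cite{RW} explained the role of the Morse
hypothesis: it makes $\sd_{\bar\psi}$ a Gromov hyperbolic metric, up to
bounded error. They also proved exact dimensionality of $\nu$ in
Groves--Manning models without that hypothesis. Wang \cite{W1} constructed a
relatively Anosov group that is not relatively Morse, so
Theorem~\ref{thm.KO} does not cover all relatively Anosov groups.

\subsection*{The general case}
Let $Y$ be any Gromov model, with a basepoint $o$ outside the horoballs, and
let $\gp{\cdot}{\cdot}$ be the Gromov product at $o$. For $P\in\cP$, let $B_P$
be the horoball stabilized by $P$ and let $p\in\La$ be its center. Fix a
compact set $Q=Q_P\subset\La-\{p\}$ with $PQ=\La-\{p\}$. We adjoin a symbol
$\infty$ to $P$, with $\infty o:=p$ and $\infty Q:=\{p\}$.

Let $\xi\in\La$ and suppose that $x\in[o,\xi]$ lies in a horoball. Write the
horoball as $\ga B_P$, where $\ga o$ is a point of $\ga Po$ closest to $o$.
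Choose $g\in P\cup\{\infty\}$ with $\xi\in\ga gQ$. The ray enters the horoball
near $\ga o$ and leaves it near $\ga go$. We call $(P,\ga,g)$ the
\emph{excursion} of $x$. For $t\in\R$ define
\[
 S(g,t):=\sum_{u\in P,\ \gp{go}{uo}\ge t}e^{-\psi(\mu(u))}.
\]

\begin{theorem}[Global Shadow Lemma]\label{thm.global}
Let $\Ga$ be $\theta$-Anosov relative to $\cP$, let $\delta_\psi(\Ga)=1$, and
let $Y$ be any Gromov model. There is $C>0$ such that the following holds for
all large $R$. If $x\in[o,\xi]$ has excursion $(P,\ga,g)$ and $s=d(\ga o,x)$,
then
\[
 e^{-\psi(\mu(\ga))}S(g,s-R+C)\ \ll\ \nu(O_R(o,x))\ \ll\
 e^{-\psi(\mu(\ga))}S(g,s-R-C).
\]
If $x$ lies in no horoball and $\ga o$ is an orbit point closest to $x$, then
$\nu(O_R(o,x))\asymp e^{-\psi(\mu(\ga))}$. The implied constants do not depend
on $\xi$ or $x$.
\end{theorem}

During the first half of the excursion, $S$ is a tail of the Poincar\'e series
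of $P$. During the second half it is a sum over a ball of $P$ centered at $g$.
Cutting a shadow into translates of $Q$ is the method of \cite{SV}, and it was
extended to other negatively curved spaces in \cite{Sc}, \cite[Chapter
17]{DSU} and \cite{BT}. In those works, as in Theorem~\ref{thm.KO}, the
summand depends coarsely only on $d(o,uo)$. Here it need not, and the estimate
can depend on the direction in which the ray crosses the cusp.

\subsection*{The closed form}
We next determine when this dependence disappears. Call $x$ \emph{ascending}
if $d(x,\ga o)\le d(x,\ga go)$, and \emph{descending} if the reverse weak
inequality holds. Say that $\nu$ has a \emph{depth formula} in $Y$ if there
are positive functions $\phi_P^\pm$ such that, for every large $R$,
\[
 \nu(O_R(o,x))\asymp
 \begin{cases}
 N(\ga)^{-1}\,\phi_P^+(d(x,\Ga o))&\text{for ascending }x,\\
 N(\ga g)^{-1}\,\phi_P^-(d(x,\Ga o))&\text{for descending }x.
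 \end{cases}
\]
Both estimates quoted above are depth formulas. Say that $Y$ is \emph{adapted}
to $\psi$ if, for every $P\in\cP$ and $c>0$, we have $N(u)\ll_cN(v)$ whenever
$u,v\in P$ and $d(o,uo)\le d(o,vo)+c$.

The depth and the position of $x$, as measured by $\psi$, are
\[
 h_\psi(x):=\tfrac12\max\{\psi(\mu(u)):u\in P,\ d(o,uo)\le2d(x,\Ga o)\},
\]
\[
 \ell_\psi(x):=\begin{cases}
 \psi(\mu(\ga))+h_\psi(x)&\text{for ascending }x,\\
 \psi(\mu(\ga g))-h_\psi(x)&\text{otherwise}.\end{cases}
\]
Outside the horoballs put $h_\psi(x)=0$ and $\ell_\psi(x)=\psi(\mu(\ga))$,
where $\ga o$ is an orbit point closest to $x$. Finally, let
$d_\psi(\xi,\eta):=e^{-\psi(\mathcal G^\theta(\xi,\eta))}$ be the visual
premetric on $\La$, where $\mathcal G^\theta$ is the $\fa_\theta$-valued
Gromov product and $d_\psi(\xi,\xi):=0$.

\begin{theorem}[Closed form]\label{thm.closed}
The following are equivalent:
\begin{enumerate}
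\item $\nu$ has a depth formula in some Gromov model;
\item some Gromov model is adapted to $\psi$;
\item for every $P\in\cP$, we have $N(uv)\ll\max\{N(u),N(v)\}$ for $u,v\in P$;
\item $d_\psi(\xi,\eta)\ll d_\psi(\xi,\zeta)+d_\psi(\zeta,\eta)$ for
$\xi,\eta,\zeta\in\La$.
\end{enumerate}
A given model carries a depth formula if and only if it is adapted, and then
\begin{equation}\label{eqn.closed}
 \nu(O_R(o,x))\asymp e^{-\ell_\psi(x)}\,e^{(2\delta_\psi(P)-1)h_\psi(x)}.
\end{equation}
The domain of a Morse embedding is adapted to every $\psi$ with
$\delta_\psi(\Ga)=1$.
\end{theorem}

For Morse groups, \eqref{eqn.closed} is Theorem~\ref{thm.KO}, with no
condition involving $\mathcal L_f$ (Remark~\ref{rmk.KO}). Condition (3) is the
almost ultrametric property of Reyes and Wang, which they derived from the
Morse hypothesis \cite{W1,W2}. Theorem~\ref{thm.closed} shows that it is the
exact hypothesis for the closed form.

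\subsection*{Hausdorff measure}
Let $\cH_\psi$ be the one-dimensional Hausdorff measure defined by $d_\psi$.
Kim--Oh \cite[Theorem 9.1]{KO} extended a criterion of Sullivan \cite{Su84} as
follows. In the setting of Theorem~\ref{thm.KO}, for $\psi=\psi\circ\opp$, the
measure $\nu$ is a positive multiple of $\cH_\psi$ if and only if
\begin{equation}\label{eqn.growth}
 \#\{u\in P:N(u)\le T\}\ll T^{1/2}
\end{equation}
for every $P\in\cP$. The general answer involves two other conditions on $P$:
\begin{gather}
 N(uv)\ll N(u)N(v)\qquad(u,v\in P),\label{eqn.sub}\\
 \sum_{u\in A}\frac1{N(u)}\ll\max_{u,v\in A}
 \Bigl(\frac{N(u^{-1}v)}{N(u)N(v)}\Bigr)^{1/2}
 \qquad(\emptyset\ne A\subset P\text{ finite}).\label{eqn.iso}
\end{gather}
The first is automatic when $\psi$ is a non-negative combination of
fundamental weights.

\begin{theorem}[Hausdorff measure]\label{thm.H}
Let $\Ga$ be $\theta$-Anosov relative to $\cP$ and let $\delta_\psi(\Ga)=1$.
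\begin{enumerate}
\item If \eqref{eqn.sub} fails for some $P$, then every non-empty open subset
of $\La$ has infinite $\cH_\psi$-measure.
\item If \eqref{eqn.sub} holds for all $P$ and $\psi=\psi\circ\opp$, then
$\cH_\psi=c\,\nu$ with $0\le c<\infty$. Moreover, $c>0$ if and only if
\eqref{eqn.iso} holds for all $P$.
\item If \eqref{eqn.sub} holds for all $P$, $\psi\ne\psi\circ\opp$, and $\Ga$
is Zariski dense, then $\cH_\psi=0$.
\end{enumerate}
\end{theorem}

Define the \emph{isodiametric exponent} $\kappa_\psi(P)$ as the infimum of all
$\kappa$ such that $\#A\ll\max_{u,v\in A}N(u^{-1}v)^\kappa$ for finite sets
$A\subset P$. Clearly $\kappa_\psi(P)\le\delta_\psi(P)$.

\begin{corollary}\label{cor.kappa}
Let $\psi=\psi\circ\opp$. Then \eqref{eqn.iso} holds if $\kappa_\psi(P)<1/2$
or if \eqref{eqn.growth} holds, and it fails if $\kappa_\psi(P)>1/2$. Under the
conditions of Theorem~\ref{thm.closed}, $\nu$ is a positive multiple of
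$\cH_\psi$ if and only if $\delta_\psi(P)\le1/2$ for every $P\in\cP$.
\end{corollary}

\subsection*{Sharpness}
In Section~\ref{sec.examples} we show that every product of real powers of
even positive hypoelliptic polynomials whose reciprocal is summable occurs as
the function $N$ on a peripheral subgroup. This gives the following examples.

\begin{theorem}\label{thm.examples}
Each of the following occurs for some relatively Anosov group
$\Ga\simeq\Z^2*\Z$, with $\cP=\{P\}$ and $P\simeq\Z^2$, and some symmetric
$\psi$ with $\delta_\psi(\Ga)=1$:
\begin{enumerate}
\item $\#\{u\in P:N(u)\le T\}\asymp T^{1/4}\log T$, and $\nu$ is not doubling
for a visual metric of any Gromov model;
\item $\delta_\psi(P)>1/2$, and $\nu$ is a positive multiple of $\cH_\psi$;
\item $\delta_\psi(P)<1/2$, and $\cH_\psi(\La)=\infty$;
\item the conditions of Theorem~\ref{thm.closed} hold, and $\Ga$ is not
relatively Morse.
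\end{enumerate}
\end{theorem}

By (1), the two sides of Theorem~\ref{thm.global} cannot in general be
replaced by a single expression independent of $R$, however the model is
chosen. By (2) and (3), the criterion \eqref{eqn.growth} is neither necessary
nor sufficient outside the Morse class. We characterize Ahlfors regularity
only when $d_\psi$ is a quasi-metric (Corollary~\ref{cor.balls}), and we do
not decide whether it can occur otherwise.

\section{Preliminaries}\label{sec.prelim}

We write $\approx$ and $\lesssim$ for equality and inequality up to a uniform
additive constant. We write $\asymp$ and $\ll$ for their multiplicative
versions. Multiplicative constants in estimates for shadows may depend on $R$.

\subsection*{Gromov models}
The group $\Ga$ is hyperbolic relative to a finite collection $\cP$ of
finitely generated infinite subgroups. A \emph{Gromov model} is a proper
geodesic hyperbolic space $Y$ with a properly discontinuous isometric
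$\Ga$-action and an invariant family of disjoint open horoballs. The
stabilizers of the horoballs are the conjugates of the groups in $\cP$, and
the action on the complement of the horoballs is cocompact. One also requires
$Y$ to be taut: every point lies within bounded distance of a bi-infinite
geodesic. The group $\Ga$ is \emph{$\theta$-Anosov relative to $\cP$} if
$\alpha\circ\mu$ is proper on $\Ga$ for each $\alpha\in\theta$, and $\partial Y$
is equivariantly homeomorphic to the limit set $\La\subset G/P_\theta$, whose
points are pairwise transverse. See \cite[\S\S2--4]{KO} for these definitions
and for the Lie theoretic notation.

We use the inequality $\gp yz\gtrsim\min\{\gp yw,\gp wz\}$ freely. We also use
\begin{align}
 \gp yz_x&\approx d(o,x)+\gp yz-\gp xy-\gp xz,\label{eqn.base}\\
 \gp xz&\approx\min\{d(o,x),\gp yz\}\quad
 \text{if $x$ is uniformly close to }[o,y].\label{eqn.onray}
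\end{align}
There is $c_0>0$ such that, for all $R$,
\begin{equation}\label{eqn.shadow}
 \{\eta:\gp y\eta_x\le R-c_0\}\subset O_R(y,x)\subset
 \{\eta:\gp y\eta_x\le R+c_0\}.
\end{equation}

For $P\in\cP$, the Busemann function $\bus(y):=d(o,y)-2\gp yp$ decreases at
unit rate along rays to $p$, up to bounded error. It is bounded on
$\partial B_P$, on which $P$ acts cocompactly. Hence $\bus$ is $P$-invariant up
to bounded error, and $\bus(y)\approx-d(y,\Ga o)$ for $y\in B_P$.

\subsection*{Patterson--Sullivan measures}
By \cite{CZZ}, the assumption $\delta_\psi(\Ga)=1$ implies that $N$ is proper
on $\Ga$, that $\nu$ is unique and has no atoms, and that
$0<\delta_\psi(P)<1$ for $P\in\cP$. Since $\Ga$ acts minimally on $\La$, the
measure $\nu$ has full support.

Let $\sigma(\ga,\xi):=\psi(\beta^\theta_\xi(\ga^{-1},e))$, where $\beta^\theta$
is the $\fa_\theta$-valued Busemann map. Let $\sigma^*$ be defined in the same
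way from $\psi\circ\opp$. These are continuous cocycles, and
\begin{equation}\label{eqn.conformal}
 \nu(\ga E)=\int_Ee^{-\sigma(\ga,\xi)}d\nu(\xi),\qquad
 d_\psi(\ga\xi,\ga\eta)^2=e^{-\sigma(\ga,\xi)-\sigma^*(\ga,\eta)}
 d_\psi(\xi,\eta)^2.
\end{equation}
By transversality, $d_\psi$ is continuous and positive off the diagonal. The
next lemma says that $\sigma$ is an expanding cocycle. It is
\cite[Proposition 2.5]{BCZZ}, applied as in the last section of that paper and
expressed through Gromov products.

\begin{lemma}\label{lem.cocycle}
Let $K>0$, $\ga,\lambda\in\Ga$ and $\xi\in\La$.
\begin{enumerate}
\item If $\gp{\ga^{-1}o}\xi\le K$, then $e^{\sigma(\ga,\xi)}\asymp_KN(\ga)$ and
$e^{\sigma^*(\ga,\xi)}\asymp_KN(\ga^{-1})$.
\item If $\gp{\ga^{-1}o}{\lambda o}\le K$, then
$N(\ga\lambda)\asymp_KN(\ga)N(\lambda)$, and likewise for $\psi\circ\opp$.
\item $\sigma(u,p)=\sigma^*(u,p)=0$ for $u\in P\in\cP$.
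\end{enumerate}
\end{lemma}

Consequently, if $\gp{\ga^{-1}o}{\cdot}\le K$ on $E\subset\La$, then for
$\xi,\eta\in E$,
\begin{equation}\label{eqn.scale}
 \nu(\ga E)\asymp_KN(\ga)^{-1}\nu(E),\qquad
 d_\psi(\ga\xi,\ga\eta)\asymp_Ke^{-\bar\psi(\mu(\ga))}d_\psi(\xi,\eta).
\end{equation}
This gives the ordinary shadow lemma, in the following form.

\begin{lemma}\label{lem.thick}
For all large $R$ and every $K>0$, we have
$\nu(O_R(o,x))\asymp_{R,K}N(\ga)^{-1}$ whenever $d(x,\ga o)\le K$.
\end{lemma}

\begin{proof}
Put $o'=\ga^{-1}o$ and $x'=\ga^{-1}x$. On $O_R(o',x')$ we have
$\gp{o'}{\cdot}\lesssim R+K$. By \eqref{eqn.scale}, it suffices to bound
$\nu(O_R(o',x'))$ from below. By tautness, $x'$ is close to a bi-infinite
geodesic, and one of its endpoints $\zeta$ satisfies
$\gp{o'}\zeta_{x'}\lesssim0$. For large $R$, the shadow therefore contains
every $\eta$ for which $\gp\zeta\eta_{x'}$ exceeds a fixed constant. It thus
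contains a visual ball whose radius depends only on $K$. Since $\nu$ has full
support, the measure of such a ball is bounded below.
\end{proof}

\subsection*{Peripheral subgroups}
After the reduction in \cite[\S4.4]{CZZ}, each $P\in\cP$ is a cocompact
lattice in a closed subgroup $L\ltimes U$, where $L$ is compact and $U$ is
connected and unipotent \cite[Theorem 4.4]{CZZ}. By \cite[Proposition
2.3]{CZZ}, for every linear form $\psi\in\fa_\theta^*$ there are positive
polynomials $q_j$ on the Lie algebra $\mathfrak u$ of $U$, and real numbers
$c_j$, such that
\begin{equation}\label{eqn.poly}
 e^{\psi(\mu(\exp X))}\asymp M(X):=\prod_jq_j(X)^{c_j}\qquad(X\in\mathfrak u).
\end{equation}
Multiplying an element of $G$ on either side by elements of a compact set
changes its Cartan projection by a bounded amount \cite[Lemma 2.1]{KO}.

\section{Shadows in horoballs}

Fix $P\in\cP$. For $u,v\in P\cup\{\infty\}$, put $\gp uv:=\gp{uo}{vo}$ and
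$\tau(u):=\frac12d(o,uo)$, with $\tau(\infty)=\infty$. Let
$P(t):=\{u\in P:\tau(u)\le t\}$. For $u,v\in P$ we have
\[
 \gp uv=\tau(u)+\tau(v)-\tau(u^{-1}v).
\]

\subsection*{The geometry of one cusp}

\begin{lemma}\label{lem.cusp}
\leavevmode
\begin{enumerate}
\item $\gp u\infty\approx\tau(u)$ and
$\tau(uv)\lesssim\max\{\tau(u),\tau(v)\}$ for $u,v\in P$.
\item $\gp{go}\eta\approx\gp gu$ for $g,u\in P\cup\{\infty\}$ and $\eta\in uQ$.
\item There is $C_0>0$ such that the sets $A(g,t):=\{u\in P:\gp gu\ge t\}$
satisfy
\begin{align*}
 \{\tau\ge t+C_0\}&\subset A(g,t)\subset\{\tau\ge t-C_0\}
 &&\text{if }t\le\tau(g)-C_0,\\
 gP(2\tau(g)-t-C_0)&\subset A(g,t)\subset gP(2\tau(g)-t+C_0)
 &&\text{if }t\ge\tau(g)+C_0.
\end{align*}
In the second case, $\tau(u)\approx\tau(g)$ for all $u\in A(g,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) says that $\bus(uo)\approx0$. It gives
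\[
 \gp gu\gtrsim\min\{\tau(g),\tau(u)\}\qquad\text{and}\qquad
 \tau(u)\gtrsim\min\{\gp gu,\tau(g)\}.
\]
The first of these inequalities, applied to $\gp{u^{-1}}v$, is the second
claim in (1). The two together give the first line of (3).

For the second line, write $\gp g{gv}=\tau(g)+\tau(gv)-\tau(v)$. By (1), the
two largest of $\tau(g)$, $\tau(v)$, $\tau(gv)$ agree up to bounded error. If
$C_0$ is large, then each of the inequalities $\tau(v)\le\tau(g)-C_0$ and
$\gp g{gv}\ge\tau(g)+C_0$ forces $\tau(gv)\approx\tau(g)$. In either case
$\gp g{gv}\approx2\tau(g)-\tau(v)$, which proves (3).

The compact set $Po\cup\{p\}$ is disjoint from $Q$. Hence, for $u\in P$, every
geodesic from this set to $uQ$ passes uniformly close to $uo$. Applying this
to the geodesics from $o$ and from $go$ to $\eta$ gives (2).
\end{proof}

For $g,u\in P$, define
\[
 D(g,u):=\Bigl(\frac{N(u^{-1}g)}{N(g)N(u^{-1})}\Bigr)^{1/2},
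\]
and put $D(g,\infty):=N(g)^{-1/2}$ and $D(\infty,u):=N(u^{-1})^{-1/2}$. Choose
a finite symmetric set $\Sigma\subset P$ containing $e$ such that the sets $vQ$,
$v\in P-\Sigma$, lie in a closed neighborhood of $p$ disjoint from $Q$. Call
$g,u\in P\cup\{\infty\}$ \emph{separated} if exactly one of them is $\infty$,
or if both lie in $P$ and $g^{-1}u\notin\Sigma$.

\begin{lemma}\label{lem.D}
\leavevmode
\begin{enumerate}
\item $\nu(AQ)\asymp\sum_{u\in A}N(u)^{-1}$ for every $A\subset P$.
\item Let $\xi\in gQ$ and $\eta\in uQ$. If $g,u\in P$, then
$d_\psi(\xi,\eta)\asymp D(g,u)\,d_\psi(u^{-1}\xi,u^{-1}\eta)$. If $g$ and $u$
are separated, then $d_\psi(\xi,\eta)\asymp D(g,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem.cocycle}(1) applies uniformly to elements of $P$ and points of
$Q$. The translates of $Q$ have bounded multiplicity and cover a set of full
measure, so (1) follows from \eqref{eqn.scale}.

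For (2), write $\xi=g\xi_0$, $\eta=u\eta_0$ and $v=u^{-1}g$. The cocycle
identity gives
\[
 \sigma(u,v\xi_0)=\sigma(g,\xi_0)-\sigma(v,\xi_0)\approx\log N(g)-\log N(v).
\]
Also $\sigma^*(u,\eta_0)\approx\log N(u^{-1})$. Now \eqref{eqn.conformal},
applied to $u$ and the pair $(v\xi_0,\eta_0)$, gives the first claim. If
$v\notin\Sigma$, then $d_\psi(v\xi_0,\eta_0)\asymp1$. The cases involving
$\infty$ follow from \eqref{eqn.conformal} and Lemma~\ref{lem.cocycle}(3).
\end{proof}

\subsection*{Excursions}
Let $x\in[o,\xi]$ have excursion $(P,\ga,g)$ and let $s=d(\ga o,x)$. A prime
denotes the image under $\ga^{-1}$, so that $o'=\ga^{-1}o$ and $s=d(o,x')$.

\begin{lemma}\label{lem.excursion}
\leavevmode
\begin{enumerate}
\item $\gp{o'}{uo}\lesssim0$ for $u\in P\cup\{\infty\}$. In particular,
$N(\ga u)\asymp N(\ga)N(u)$ for $u\in P$.
\item The point $x'$ is uniformly close to $[o,go]$, and
$d(x,\Ga o)\approx\min\{s,2\tau(g)-s\}$.
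\item Let $\eta'\in uQ$ and $m:=\min\{s,\gp gu\}$. Then
$\gp{x'}{\eta'}\approx m$ and
\[
 \gp o\eta_x\approx s-m+\gp{o'}{\eta'}.
\]
There is $C_1>0$ such that $\gp{o'}{\eta'}\lesssim0$ whenever $m\ge C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ray $[o',p]$ meets $\partial B_P$ close to a point $vo$ with $v\in P$.
Thus $\bus(o')\approx d(o',vo)\ge d(o',o)$, by the choice of $\ga$. This says
that $\gp{o'}p\lesssim0$. For $u\in P$ it follows that
$\min\{\gp{o'}{uo},\tau(u)\}\lesssim0$. Since $\gp{o'}{uo}\le2\tau(u)$, this
proves (1).

By hyperbolicity, $x'$ is close to a point $y$ of
$[o',o]\cup[o,go]\cup[go,\xi']$. The last piece is absent if $g=\infty$. On the
first piece $\bus(y)\approx d(o,y)$, and on the last piece
$\bus(y)\approx d(go,y)$. Since $\bus(x')\lesssim0$, in these two cases $y$ is
close to $o$ or to $go$. So $x'$ is always close to $[o,go]$. By
\eqref{eqn.onray},
\[
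 d(x,\Ga o)\approx-\bus(x')\approx2\min\{s,\tau(g)\}-s,
\]
which proves (2).

By \eqref{eqn.onray}, part (1) and Lemma~\ref{lem.cusp}(2), we have
$\gp{x'}{o'}\lesssim0$ and $\gp{x'}{\eta'}\approx m$. The formula in (3) is now
\eqref{eqn.base}. The last claim follows from
$\min\{\gp{o'}{\eta'},\gp{\eta'}{x'}\}\lesssim\gp{o'}{x'}\lesssim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.global}]
Points outside the horoballs are covered by Lemma~\ref{lem.thick}. Let $x$
have excursion $(P,\ga,g)$. By \eqref{eqn.shadow} and
Lemma~\ref{lem.excursion}(3), there is $C_2>0$, independent of $R$, such that
\begin{align*}
 \eta\in O_R(o,x)&\ \Longrightarrow\ m\ge s-R-C_2,\\
 m\ge\max\{s-R+C_2,\,C_1\}&\ \Longrightarrow\ \eta\in O_R(o,x).
\end{align*}
Put $C:=C_1+C_2$, let $R\ge C$, and set $E:=\ga^{-1}O_R(o,x)$.

Suppose that $s\ge R+C$. Then $m\ge C_1$ on $E$, so \eqref{eqn.scale} gives
$\nu(\ga E)\asymp N(\ga)^{-1}\nu(E)$. The two implications give
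\[
 A(g,s-R+C)\,Q\ \subset\ E\ \subset\ A(g,s-R-C)\,Q\cup\{p\}.
\]
The estimate now follows from Lemma~\ref{lem.D}(1).

Suppose that $s<R+C$. Then $\nu(\ga E)\asymp N(\ga)^{-1}$ by
Lemma~\ref{lem.thick}. The sum $S(g,s-R+C)$ is at most
$\sum_{u\in P}N(u)^{-1}<\infty$. The sum $S(g,s-R-C)$ contains the term
$N(e)^{-1}=1$. So the estimate holds in this case too.
\end{proof}

\subsection*{The visual premetric}
The next lemma computes $d_\psi$ at the point where two rays separate.

\begin{lemma}\label{lem.branch}
There is $K>0$ with the following property. Let $\xi\ne\eta$, and let
$x\in[o,\xi]$ satisfy $d(o,x)=\gp\xi\eta$. Then one of the following holds.
\begin{enumerate}
\item $d(x,\ga o)\le K$ for some $\ga\in\Ga$, and
$d_\psi(\xi,\eta)\asymp e^{-\bar\psi(\mu(\ga))}$.
\item The point $x$ has an excursion $(P,\ga,g)$, and $\eta\in\ga uQ$ for some
$u$ with $\gp gu\approx s$. Every $v\in P$ is separated from $g$ or from $u$.
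We have $\gp{o'}{\zeta'}\lesssim0$ whenever $\gp\xi\zeta\ge\gp\xi\eta-1$, and
\[
 d_\psi(\xi,\eta)\asymp e^{-\bar\psi(\mu(\ga))}D(g,u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(x,\ga o)\le K$, then the Gromov products of $\ga^{-1}o$, $\ga^{-1}\xi$
and $\ga^{-1}\eta$ with one another are $\lesssim K$. So (1) follows from
\eqref{eqn.scale}.

Suppose that $d(x,\Ga o)>K$, where $K$ is large. Then $x$ lies in a horoball,
and $\min\{s,2\tau(g)-s\}\gtrsim K$. Each $\zeta$ as in (2) satisfies
$\gp o\zeta_x\lesssim0$. Hence Lemma~\ref{lem.excursion}(3) gives
$\gp{x'}{\zeta'}\approx s$ and $\gp{o'}{\zeta'}\lesssim0$. Take $\zeta=\xi$ and
$\zeta=\eta$. Since $\gp\xi\eta_x\approx0$, the identity \eqref{eqn.base} gives
$\gp{\xi'}{\eta'}\approx s$. On the other hand,
$\gp{\xi'}{go}\approx2\tau(g)\gtrsim s+K$. Therefore
$\gp gu\approx\gp{go}{\eta'}\approx s$.

If $g,u\in P$ and $g^{-1}u\in\Sigma^2$, then $\gp gu\approx2\tau(g)$, which is
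impossible for large $K$. So every $v\in P$ is separated from $g$ or from $u$,
and in particular $g$ and $u$ are separated. The formula for $d_\psi$ follows
from \eqref{eqn.scale} and Lemma~\ref{lem.D}(2).
\end{proof}

\section{Counting in ultrametric cusps}

Wang \cite{W2} proved the counting estimate below for relatively Morse groups.
His argument uses the ultrametric inequality together with symmetry. We need
the statement under the ultrametric inequality alone, and we give a short
proof. The comparison of volume with a maximal determinant is taken from
\cite[\S4]{W2}.

\begin{proposition}\label{prop.count}
Let $P\in\cP$ and suppose that $N(uv)\ll\max\{N(u),N(v)\}$ for $u,v\in P$. Then
$N(u^{-1})\asymp N(u)$ on $P$, and
\[
 \#\{u\in P:N(u)\le T\}\asymp T^{\delta_\psi(P)}\qquad(T\ge1).
\]
\end{proposition}

\begin{proof}
Every element of $L\ltimes U$ lies in $\Omega P\cap P\Omega$ for a fixed
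compact set $\Omega$. So $N$ is proper on $U$ and satisfies the same
inequality there. We claim that the function $M$ of \eqref{eqn.poly} satisfies
\begin{equation}\label{eqn.star}
 M(tX)\ll M(X)\qquad(X\in\mathfrak u,\ |t|\le1).
\end{equation}

Let $m$ be the sum of the degrees of the $q_j$, and fix $X$. Call
$r\in[-2m-2,2m+2]$ good if it has distance at least $1/2$ from all complex
roots of the polynomials $r\mapsto q_j(rX)$. For a good $r$ and a root $z$ we
have $|r-z|\asymp1+|z|$. Hence the values $M(rX)$ at good points are uniformly
comparable. There are at most $m$ roots, so some $k\in\{1,\dots,2m+1\}$ has
both $k$ and $t-k$ good. The ultrametric inequality gives $M(kX)\ll M(X)$.
Applied to $\exp(tX)=\exp(kX)\exp((t-k)X)$, it then gives \eqref{eqn.star}.
Taking $t=-1$ proves the symmetry of $N$.

Let $n=\dim\mathfrak u$ and $\mathcal B_T:=\{M\le T\}$. For large $T$, choose
$X_1,\dots,X_n\in\mathcal B_T$ maximizing $|\det(X_1,\dots,X_n)|$, and call the
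maximum $V(T)$. By Cramer's rule,
$\mathcal B_T\subset\{\sum t_iX_i:|t_i|\le1\}$. Thus
$\operatorname{vol}\mathcal B_T\le2^nV(T)$.

Conversely, by \eqref{eqn.star}, the map
\[
 (t_1,\dots,t_n)\mapsto\log\bigl(\exp(t_1X_1)\cdots\exp(t_nX_n)\bigr)
\]
sends $[0,1]^n$ into $\mathcal B_{CT}$ for a uniform $C$. It is a polynomial
map of bounded degree. By B\'ezout's theorem, each point has boundedly many
regular preimages. Its Jacobian $J$ is a polynomial of bounded degree with
$|J(0)|=V(T)$. Hence
\[
 \operatorname{vol}\mathcal B_{CT}\gg\int_{[0,1]^n}|J|\gg V(T).
\]

The function $V$ is definable in the real field with real power functions. By
\cite{Mi}, every eventually positive function definable in this structure is
asymptotic to $cT^r$ for some $c>0$ and $r\in\R$. So
$\operatorname{vol}\mathcal B_T\asymp T^r$. Since $P$ is a cocompact lattice in
$L\ltimes U$, the counting function is also $\asymp T^r$, and then
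$r=\delta_\psi(P)$.
\end{proof}

\section{Depth formulas}

We prove Theorem~\ref{thm.closed}. For $P\in\cP$ and $t\ge0$, put
\[
 \Phi(t):=\tfrac12\max_{u\in P(t)}\psi(\mu(u)),
\]
and put $\Phi(t):=\Phi(0)$ for $t<0$. Thus $h_\psi(x)=\Phi(d(x,\Ga o))$.

\subsection*{Adapted models}
The set $\tau(P)$ is coarsely dense in $[0,\infty)$, because $P$ is infinite
and finitely generated. So if $Y$ is adapted, then
\begin{equation}\label{eqn.Phi}
 \psi(\mu(u))\approx2\Phi(\tau(u))\quad(u\in P),\qquad
 \Phi(t+c)\approx_c\Phi(t).
\end{equation}
By Lemma~\ref{lem.cusp}(1), an adapted model gives condition (3) of
Theorem~\ref{thm.closed}.

\begin{proposition}\label{prop.adapted}
A Gromov model carries a depth formula if and only if it is adapted. In that
case \eqref{eqn.closed} holds for all large $R$.
\end{proposition}

\begin{proof}
Suppose that $Y$ is adapted, and write $\delta=\delta_\psi(P)\in(0,1)$. We have
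$\log N\le2\Phi(t)$ on $P(t)$, and $\log N\gtrsim2\Phi(t)$ on $P-P(t)$.
Proposition~\ref{prop.count} therefore gives, for $t\ge0$,
\[
 \#P(t)\asymp e^{2\delta\Phi(t)},\qquad
 \sum_{u\in P-P(t)}N(u)^{-1}\asymp e^{2(\delta-1)\Phi(t)}.
\]
By Lemma~\ref{lem.cusp}(3) and \eqref{eqn.Phi}, it follows that
\[
 S(g,t)\asymp\begin{cases}
 e^{2(\delta-1)\Phi(t)}&\text{if }t\le\tau(g),\\
 N(g)^{-1}e^{2\delta\Phi(2\tau(g)-t)}&\text{if }\tau(g)\le t\le2\tau(g).
 \end{cases}
\]
For $t$ close to $\tau(g)$ or to $2\tau(g)$ we have used three further facts:
$S(g,\cdot)$ is monotone, the two expressions are comparable at $\tau(g)$, and
$S(g,2\tau(g))\ge N(g)^{-1}$.

Bounded changes of $t$ change the right side by bounded factors. Hence
Theorem~\ref{thm.global} and Lemma~\ref{lem.excursion} give
\[
 \nu(O_R(o,x))\asymp\begin{cases}
 N(\ga)^{-1}e^{2(\delta-1)h_\psi(x)}&\text{for ascending }x,\\
 N(\ga g)^{-1}e^{2\delta h_\psi(x)}&\text{for descending }x.\end{cases}
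\]
This is a depth formula, and it is \eqref{eqn.closed}.

Conversely, suppose that there is a depth formula. Let $g\in P$ with $\tau(g)$
large, and let $\xi\in gQ$. The ray $[o,\xi]$ contains a point of $B_P$
equidistant from $o$ and $go$. This point has excursion $(P,e,g)$ and depth
$t_g\approx\tau(g)$. It is both ascending and descending, so
\[
 N(g)\asymp\phi_P^-(t_g)/\phi_P^+(t_g).
\]
Now let $t_1,t_2$ be large, with $t_1\le t_2+c$. On a sufficiently long
excursion, choose ascending points $y_1,y_2$ of depths $t_1,t_2$. Then
$O_R(o,y_2)\subset O_{R'}(o,y_1)$, where $R'$ depends only on $R$ and $c$. Thus
$\phi_P^+(t_2)\ll_c\phi_P^+(t_1)$. For descending points the inclusion is
reversed, and we get $\phi_P^-(t_1)\ll_c\phi_P^-(t_2)$. Therefore $Y$ is
adapted. The finitely many elements with small $\tau$ only affect the
constants.
\end{proof}

\begin{proposition}\label{prop.model}
If condition (3) of Theorem~\ref{thm.closed} holds, then some Gromov model is
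adapted to $\psi$.
\end{proposition}

\begin{proof}
Let $P\in\cP$. For $u\ne v$ in $P$, put
$\rho(u,v):=\max\{N(u^{-1}v),N(v^{-1}u)\}^\varepsilon$, and put $\rho(u,u):=0$.
For small $\varepsilon>0$ we have $\rho(u,w)\le2\max\{\rho(u,v),\rho(v,w)\}$.
Frink's chain construction \cite{Fr} then gives a left-invariant metric
$d_P\asymp\rho$. It is proper, and by Proposition~\ref{prop.count} we have
$d_P(e,u)\asymp N(u)^\varepsilon$ for $u\ne e$.

Attach to a Cayley graph of $\Ga$, along each coset of each $P\in\cP$, a copy
of the following graph. Its vertex set is $P\times\Z_{\ge0}$. The vertex
$(u,n)$ is joined to $(u,n+1)$, and to $(v,n)$ whenever $0<d_P(u,v)\le2^n$. By
Hruska's extension \cite[\S\S4--5]{Hr} of the Groves--Manning construction, the
resulting space $Y$ is proper and hyperbolic for any choice of proper
left-invariant metrics $d_P$, and $\Ga$ acts on it cusp uniformly. It is taut,
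since each vertical ray stays close to a bi-infinite geodesic. So $Y$ is a
Gromov model.

Clearly $\tau(u)\lesssim\log_2d_P(e,u)$ for $u\ne e$. By hyperbolicity, the
vertical rays over $e$ and $u$ come within a uniform distance $K$ of each other
at some height $n\approx\tau(u)$, and we may take $n>K$. A path of length at
most $K$ between them stays in the attached graph, at heights at most $n+K$.
Hence $d_P(e,u)\le K2^{n+K}$. We conclude that
$\tau(u)\approx\varepsilon\log_2N(u)$, so $Y$ is adapted.
\end{proof}

\subsection*{The quasi-triangle inequality}
In an adapted model, $\psi(\mu(u))\approx\bar\psi(\mu(u))$ on $P$. Let
$\bar\ell$ be defined like $\ell_\psi$, with $\bar\psi(\mu(\cdot))$ in place of
$\psi(\mu(\cdot))$ and with the same depth $h_\psi$.

\begin{lemma}\label{lem.ell}
Suppose that $Y$ is adapted.
\begin{enumerate}
\item If $x$ precedes $y$ on a ray from $o$, then
$|h_\psi(y)-h_\psi(x)|\lesssim\bar\ell(y)-\bar\ell(x)$. The right side is
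bounded in terms of $d(x,y)$.
\item If $x\in[o,\xi]$ and $d(o,x)=\gp\xi\eta$, then
$d_\psi(\xi,\eta)\asymp e^{-\bar\ell(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along one excursion, Lemma~\ref{lem.excursion} and \eqref{eqn.Phi} give
\begin{equation}\label{eqn.ell}
 \bar\ell(x)-\bar\psi(\mu(\ga))\approx\begin{cases}
 \Phi(s)&\text{if }s\le\tau(g),\\
 2\Phi(\tau(g))-\Phi(2\tau(g)-s)&\text{if }s\ge\tau(g).\end{cases}
\end{equation}
This proves (1) when $x$ and $y$ lie in the same horoball. If $x$ and $y$ are
uniformly close to orbit points $\lambda o$ and $\lambda'o$, then
Lemma~\ref{lem.cocycle}(2) gives
$\bar\ell(y)-\bar\ell(x)\approx\bar\psi(\mu(\lambda^{-1}\lambda'))$. This is
bounded below, and it is bounded above in terms of $d(x,y)$. In general,
$[x,y]$ splits into at most three segments of these two kinds. This proves (1).

In the first case of Lemma~\ref{lem.branch}, claim (2) is immediate. In the
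second case, when $g,u\in P$, we have
\begin{align*}
 s&\approx\tau(g)+\tau(u)-\tau(g^{-1}u),\\
 -\log D(g,u)&\approx\Phi(\tau(g))+\Phi(\tau(u))-\Phi(\tau(g^{-1}u)).
\end{align*}
The two largest of these three values of $\tau$ agree up to bounded error. If
the smallest is $\tau(g)$ or $\tau(u)$, then $s\lesssim\tau(g)$ and
$-\log D(g,u)\approx\Phi(s)$. The same holds if $g$ or $u$ is $\infty$. If the
smallest is $\tau(g^{-1}u)$, then $s\gtrsim\tau(g)$ and
$-\log D(g,u)\approx2\Phi(\tau(g))-\Phi(2\tau(g)-s)$. Comparing with
\eqref{eqn.ell} proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.closed}]
Propositions \ref{prop.adapted} and \ref{prop.model} give the equivalence of
(1), (2) and (3), as well as the statement about a given model.

Assume (2). Since $N(u)\asymp N(u^{-1})$ on each $P$, Lemma~\ref{lem.branch}
gives $d_\psi(\xi,\eta)\asymp d_\psi(\eta,\xi)$. Given three distinct points, we
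may therefore assume that $\gp\xi\zeta\lesssim\gp\xi\eta$, after exchanging
$\xi$ and $\eta$ if necessary. Lemma~\ref{lem.ell} then gives
$d_\psi(\xi,\eta)\ll d_\psi(\xi,\zeta)$. This proves (4).

Assume (4), and take $\zeta=p$. For separated $g,u\in P$, Lemma~\ref{lem.D}(2)
gives $D(g,u)\ll D(g,\infty)+D(\infty,u)$. This says that
$N(u^{-1}g)\ll\max\{N(u^{-1}),N(g)\}$. For pairs that are not separated this
inequality is trivial. So (3) holds.

Finally, let $f$ be a Morse embedding of $Y$. Write $\mu_\theta$ for the
projection of $\mu$ to $\fa_\theta$. By \cite[Lemma 4.5]{KO}, the function
$\mu_\theta(f(x)^{-1}f(y))$ is additive along geodesics of $Y$, up to bounded
error. Let $p_t\in[o,p]$ be at distance $t$ from $o$, and put
\[
 a(t):=\mu_\theta(f(o)^{-1}f(p_t))+\mu_\theta(f(p_t)^{-1}f(o)).
\]
For $u\in P$, the midpoint of $[o,uo]$ is uniformly close to both
$p_{\tau(u)}$ and $up_{\tau(u)}$. Hence $\mu_\theta(u)\approx a(\tau(u))$. The
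map $a$ is coarsely Lipschitz. For each fundamental weight $\omega_\alpha$ with
$\alpha\in\theta$, the function $\omega_\alpha\circ a$ is coarsely
non-decreasing.

Fix $X\ne0$ in $\mathfrak u$. By \eqref{eqn.poly}, there is $w\in\fa_\theta$
with $\mu_\theta(\exp nX)\approx(\log n)w$. Choose $u_n\in P$ with
$u_n^{-1}\exp(nX)$ bounded. The numbers $\tau(u_n)$ tend to infinity with
bounded increments. It follows that $a(t)\approx\lambda(t)w$ for a scalar
function $\lambda$. Properness of $N$ gives $\psi(w)>0$. In particular
$w\ne0$, so $\omega_\alpha(w)>0$ for some $\alpha\in\theta$. Thus $\lambda$ is
coarsely Lipschitz and coarsely non-decreasing. Since
$\psi(\mu(u))\approx\psi(w)\lambda(\tau(u))$, the model $Y$ is adapted.
\end{proof}

\begin{remark}\label{rmk.KO}
In the setting of Theorem~\ref{thm.KO}, the last argument gives
$\Phi(t)\approx\sd_{\bar\psi}(o,p_t)$. With \cite[Lemmas 4.5 and 4.11]{KO}, this
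yields $h_\psi(x)\approx\sd_{\bar\psi}(\Ga o,x)$ and
$\ell_\psi(x)\approx\sd_\psi(o,x)-\sd_\psi(\Ga o,x)+h_\psi(x)$. So
\eqref{eqn.closed} specializes to Theorem~\ref{thm.KO}.
\end{remark}

Let $B_\psi(\xi,r):=\{\eta\in\La:d_\psi(\xi,\eta)<r\}$.

\begin{corollary}\label{cor.balls}
Suppose that $\psi=\psi\circ\opp$ and that $Y$ is adapted. For $\xi\in\La$ and
$0<r\le1$, choose $x\in[o,\xi]$ with $\ell_\psi(x)\approx-\log r$. Then
\[
 \nu(B_\psi(\xi,r))\asymp r\,e^{(2\delta_\psi(P)-1)h_\psi(x)},
\]
where $P$ belongs to the excursion of $x$, if there is one. In particular, $\nu$
is Ahlfors $1$-regular for $d_\psi$ if and only if $\delta_\psi(P)=1/2$ for
every $P\in\cP$.
\end{corollary}

\begin{proof}
Along each ray, $\ell_\psi=\bar\ell$ is coarsely Lipschitz and tends to
infinity, so $x$ exists. Fix large constants $R$ and then $K$. For small $r$,
choose $x_\pm\in[o,\xi]$ with $\ell_\psi(x_\pm)\approx-\log r\pm K$.
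Lemma~\ref{lem.ell} gives
\[
 O_R(o,x_+)\subset B_\psi(\xi,r)\subset O_R(o,x_-)
\]
and $h_\psi(x_\pm)\approx_Kh_\psi(x)$. It also shows that these depths are
bounded unless the three points lie in one horoball. Now apply
\eqref{eqn.closed}. For $r$ bounded below, both sides are $\asymp1$. The last
claim follows because $h_\psi$ is unbounded on $[o,p]$.
\end{proof}

\section{Hausdorff measure}

All diameters in this section are taken with respect to $d_\psi$. For
$E\subset\La$, let $\cH_{\psi,\varepsilon}(E)$ be the infimum of
$\sum\diam E_i$ over countable covers of $E$ by sets of diameter at most
$\varepsilon$, with $\inf\emptyset=\infty$. Then
$\cH_\psi:=\lim_{\varepsilon\to0}\cH_{\psi,\varepsilon}$. Since $d_\psi$ is
continuous and positive off the diagonal, a set and its closure have the same
diameter, and sets of small diameter are small in the topology of $\La$. In
particular, $\cH_\psi$ is a Borel measure by Carath\'eodory's criterion.

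\subsection*{Finiteness}

\begin{lemma}\label{lem.bounded}
The function $d_\psi$ is bounded if and only if \eqref{eqn.sub} holds for all
$P\in\cP$. If it is unbounded, then $\cH_\psi(E)=\infty$ for every non-empty
open set $E$.
\end{lemma}

\begin{proof}
Condition \eqref{eqn.sub} says that $D$ is bounded. On pairs that are not
separated, $D$ is always bounded. So the equivalence follows from Lemmas
\ref{lem.D}(2) and \ref{lem.branch}.

Suppose that $d_\psi$ is unbounded. By compactness, there is a point all of
whose neighborhoods have infinite diameter. The set of such points is closed,
and it is $\Ga$-invariant by \eqref{eqn.conformal}. It is therefore all of
$\La$. So every set of finite diameter is nowhere dense. By Baire's theorem,
countably many such sets cannot cover a non-empty open set.
\end{proof}

This proves Theorem~\ref{thm.H}(1). From now on we assume that $d_\psi$ is
bounded. Then \eqref{eqn.scale} gives
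\begin{equation}\label{eqn.diam}
 \diam O_R(o,\ga o)\ll_Re^{-\bar\psi(\mu(\ga))}.
\end{equation}
For large $R$, each non-parabolic point lies in infinitely many shadows
$O_R(o,\ga o)$, because its ray returns to the thick part at arbitrarily large
times. The parabolic points form a countable set, which is null for both $\nu$
and $\cH_\psi$.

If $\Ga$ is Zariski dense and $\psi\ne\psi\circ\opp$, then
$\delta_{\bar\psi}(\Ga)<1$ by \cite[Corollary 1.10]{CZZ}. The right side of
\eqref{eqn.diam} is then summable, so $\cH_\psi=0$. This proves
Theorem~\ref{thm.H}(3).

Assume now that $\psi=\psi\circ\opp$. List the elements with $d(o,\ga o)\ge n$
in order of increasing distance. Select each one whose shadow $O_R(o,\ga o)$ is
disjoint from the shadows already selected, and call the resulting set
$\Ga_n$. By hyperbolicity, there is $R'=R'(R)$ such that the shadows
$O_{R'}(o,\ga o)$, $\ga\in\Ga_n$, cover all non-parabolic points.
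Lemma~\ref{lem.thick} gives
\begin{equation}\label{eqn.vitali}
 \sum_{\ga\in\Ga_n}N(\ga)^{-1}\asymp_R1.
\end{equation}
Together with \eqref{eqn.diam}, this shows that $\cH_\psi(\La)<\infty$. By
\eqref{eqn.conformal} and the continuity of $\sigma$, the measure $\cH_\psi$
obeys the same transformation rule as $\nu$. Uniqueness of $\nu$ gives
$\cH_\psi=c\,\nu$ with $0\le c<\infty$.

\subsection*{Positivity}
The premetric $d_\psi$ need not satisfy any triangle inequality, so we test
$\nu$ on arbitrary sets rather than on balls.

\begin{proposition}\label{prop.frostman}
We have $c>0$ if and only if $\nu(E)\ll\diam E$ for all Borel sets
$E\subset\La$.
\end{proposition}

\begin{proof}
The inequality implies that $\sum\diam E_i\gg1$ for every countable cover of
$\La$. Hence it implies $c>0$.

Conversely, suppose that $c>0$. Cover $\La$ by finitely many closed sets
$W_j$, each disjoint from a translate $\lambda_jW_j$ with $\lambda_j\in\Ga$. It
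suffices to treat a set $E$ contained in one $W_j$. There is $K$ such that, for
every $y\in Y$, the function $\gp y\cdot$ is at most $K$ on $W_j$ or on
$\lambda_jW_j$. Take $R$ large compared with $K$. For each $\ga\in\Ga_n$, choose
$E_\ga\in\{E,\lambda_jE\}$ on which $\gp{\ga^{-1}o}\cdot\le K$. The sets
$\ga E_\ga\subset O_R(o,\ga o)$ are disjoint. By \eqref{eqn.scale} and
\eqref{eqn.vitali},
\[
 \sum_{\ga\in\Ga_n}\nu(\ga E_\ga)\ge C^{-1}\nu(E),\qquad
 \sum_{\ga\in\Ga_n}\diam(\ga E_\ga)\le C\diam E,
\]
with $C$ independent of $E$ and $n$. The diameters of these sets are at most
$\varepsilon_n$, where $\varepsilon_n\to0$. Covering the rest of $\La$
separately gives
\[
 \cH_{\psi,\varepsilon_n}(\La)\le C\diam E+c\,\bigl(1-C^{-1}\nu(E)\bigr).
\]
The left side tends to $c$. Hence $c\,\nu(E)\le C^2\diam E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.H}(2)]
It remains to show that the inequality of Proposition~\ref{prop.frostman} is
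equivalent to \eqref{eqn.iso} for all $P$. The right side of \eqref{eqn.iso} is
$\max_{A\times A}D$. Since $d_\psi$ is bounded, Lemma~\ref{lem.D} gives
$\diam(AQ)\ll\max_{A\times A}D$ and $\nu(AQ)\asymp\sum_{u\in A}N(u)^{-1}$. This
proves one implication.

For the other, assume \eqref{eqn.iso} and let $E$ have at least two points.
Choose $\xi,\eta\in E$ whose Gromov product is within $1$ of the infimum over
$E\times E$, and apply Lemma~\ref{lem.branch}. We have $E\subset O_R(o,x)$ for a
uniform $R$. In the first case of that lemma,
$\nu(E)\ll N(\ga)^{-1}\asymp d_\psi(\xi,\eta)$, as required.

In the second case, \eqref{eqn.scale} applies to $E':=\ga^{-1}E$. So it
suffices to prove that $\nu(E')\ll\diam E'$. Let
$A:=\{v\in P:vQ\cap E'\ne\emptyset\}$. Applying \eqref{eqn.iso} to the finite
subsets of $A$, we get
\[
 \nu(E')\ll\sum_{v\in A}N(v)^{-1}\ll\sup_{v,w\in A}D(v,w).
\]
If $v$ and $w$ are separated, then $D(v,w)\ll\diam E'$ by Lemma~\ref{lem.D}(2).
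Otherwise $D(v,w)\asymp N(v)^{-1}$. In that case $v$ is separated from one of
$g$ and $u$; call it $k$. If $k\in P$, then \eqref{eqn.sub} gives
$N(k)\ll N(v)N(v^{-1}k)$, which says that $N(v)^{-1}\ll D(v,k)$. If $k=\infty$,
the same bound holds because $N$ is bounded below. Since $kQ$ meets $E'$, we
have $D(v,k)\ll\diam E'$. This completes the proof.
\end{proof}

\subsection*{The isodiametric exponent}

\begin{proof}[Proof of Corollary~\ref{cor.kappa}]
Let $A\subset P$ be finite. Put $\Delta:=\max_{A\times A}D$ and
$A_k:=\{u\in A:2^k\le N(u)<2^{k+1}\}$ for $k\in\Z$. Since $D(u,u)=N(u)^{-1}$,
the set $A_k$ is empty unless $2^{k+1}\Delta\ge1$.

Suppose that $\kappa_\psi(P)<\kappa<1/2$. For $u,v\in A_k$ we have
$N(u^{-1}v)\le4^{k+1}\Delta^2$. Thus $\#A_k\ll(2^k\Delta)^{2\kappa}$, and
\[
 \sum_{u\in A}N(u)^{-1}\ll
 \Delta\sum_{k:\,2^{k+1}\Delta\ge1}(2^k\Delta)^{2\kappa-1}\ll\Delta.
\]

Suppose that \eqref{eqn.growth} holds, and let $u_0$ minimize $N$ on $A$. For
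$u\in A_k$ we have $N(u_0^{-1}u)\le2^{k+1}N(u_0)\Delta^2$. Thus
$\#A_k\ll\Delta(2^kN(u_0))^{1/2}$. Summing $2^{-k}\#A_k$ over all $k$ with
$2^{k+1}>N(u_0)$ again gives \eqref{eqn.iso}.

Now assume \eqref{eqn.iso}. Fix $\xi\in Q$ and $u\in P$. As $g\to\infty$ in $P$,
we have $d_\psi(g^{-1}\xi,u\xi)\to d_\psi(p,u\xi)$. By Lemma~\ref{lem.D}(2) and
the symmetry of $N$, it follows that $N(gu)\asymp N(g)$ for all but finitely
many $g$, with constants independent of $u$. Applying \eqref{eqn.iso} to $gA$
for a distant $g$ gives $\#A\ll\max_{u,v\in A}N(u^{-1}v)^{1/2}$. Hence
$\kappa_\psi(P)\le1/2$.

Under condition (3) of Theorem~\ref{thm.closed}, the inequality
\eqref{eqn.sub} holds. The sets $A=\{N\le T\}$ show that
$\kappa_\psi(P)=\delta_\psi(P)$. By Proposition~\ref{prop.count}, condition
\eqref{eqn.growth} is equivalent to $\delta_\psi(P)\le1/2$. The last assertion
now follows from Theorem~\ref{thm.H}(2).
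\end{proof}

\section{Cusps from hypoelliptic polynomials}\label{sec.examples}

Call a non-constant real polynomial $F$ on $\R^n$ \emph{admissible} if it is
even, satisfies $F\ge1$, and has $\partial^\beta F(u)/F(u)\to0$ as $u\to\infty$
for every multi-index $\beta\ne0$. The last condition is H\"ormander's
condition for hypoellipticity \cite[\S11.1]{Ho}. We let $\R^n$ act on
polynomials by translation and then play ping-pong. This construction is used
for one polynomial in \cite{W1}, following an example of Cooper \cite{Co}.

\begin{theorem}\label{thm.realize}
Let $F_1,\dots,F_m$ be admissible and let $c_1,\dots,c_m\in\R$. Suppose that
$W:=\prod F_i^{c_i}$ satisfies $\sum_{u\in\Z^n}W(u)^{-1}<\infty$. Then there are
$k\ge1$, a subgroup $\Ga\simeq k\Z^n*\Z$ of a product of special linear groups
that is Anosov relative to $P=k\Z^n$, and a symmetric form $\psi$, such that
$\delta_\psi(\Ga)=1$ and $N\asymp W$ on $P$.
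\end{theorem}

\begin{proof}
Let $F$ be admissible. Let $V'$ be the span of its derivatives of positive
order, and let $V:=\R F\oplus V'$. The translations $\rho(u)q:=q(\cdot+u)$ form
a unipotent representation of $\R^n$ on $V$. Its matrix coefficients are linear
combinations of the functions $\partial^\beta F(u)$. Hence $\rho(u)/F(u)$
converges, as $u\to\infty$, to the rank one map $\pi$ with $\pi(F)=1$ and
$\pi(V')=0$. So $\rho(\Z^n)$ is discrete and $\alpha_1$-divergent, and its
limit set is the single flag $(\R1,V')$.

Choose a generic basis $e_1,\dots,e_d$ of $V$ and declare it orthonormal. For
$\lambda>0$, the attracting and repelling flags of
$\operatorname{diag}(e^\lambda,1,\dots,1,e^{-\lambda})$ are then transverse to
$(\R1,V')$. The symmetric form $\varpi:=\frac12(\omega_1+\omega_{d-1})$
satisfies
\[
 e^{\varpi(\mu(\rho(u)))}=\bigl(\|\rho(u)\|\,\|\rho(-u)\|\bigr)^{1/2}\asymp F(u).
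\]

Carry this out for $F_1,\dots,F_m$, and once more for $F_0:=F_1$ with the same
basis. Let $G:=\prod_{i=0}^m\SL(V_i)$, and let $\theta$ consist of the first
and last simple roots of each factor. Let $a\in G$ be the diagonal element with
$\lambda=2$ in factor $0$ and $\lambda=1$ in the other factors. Let $\Ga_k$ be
generated by $a^k$ and the diagonal image of $k\Z^n$.

We use the ping-pong theorem of Zhu--Zimmer \cite[Proposition 12.2]{ZZ}. It
applies to a discrete unipotent $\alpha_1$-divergent group with a single limit
flag, and to a biproximal element whose two flags are transverse to that flag.
It states that a finite index subgroup $U'$ of the group and a large power of
the element generate their free product, and that this free product is
$\{\alpha_1,\alpha_{d-1}\}$-Anosov relative to $U'$. The property passes to
non-elementary relatively quasiconvex subgroups \cite[\S1.1]{CZZ}, and hence to
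smaller finite index subgroups and higher powers. So, for sufficiently
divisible $k$, it holds for the projection of $\Ga_k$ to every factor. Taking
the product of the boundary maps, we see that $\Ga_k=k\Z^n*\langle a^k\rangle$
is $\theta$-Anosov relative to $k\Z^n$.

It remains to choose $\psi$. For $0<t\le1$, put
\[
 \psi_t:=\sum_{i=1}^mc_i\varpi_i+\Bigl(t-\sum_{i=1}^mc_i\Bigr)(\varpi_0-\varpi_1).
\]
Then $\psi_t(\mu(u))\approx\log W(u)$ on $\Z^n$, and $\psi_t(\mu(a^j))=t|j|$.

Let $w=w_1\cdots w_r$ be a reduced word in the free product. For large $k$, in
each factor, every $w_j/\|w_j\|$ is close to $\pi/\|\pi\|$ or to the orthogonal
projection onto $\R e_1$ or $\R e_d$. By transversality, the product of two
consecutive such limits is non-zero. Hence $w_j$ maps a small cone about the
limiting image of $w_{j+1}$ into a small cone about its own limiting image, and
it stretches the vectors of the first cone by a factor $\gg\|w_j\|$. The same
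holds for the inverses. Therefore
\begin{equation}\label{eqn.words}
 \Bigl|\chi(\mu(w))-\sum_j\chi(\mu(w_j))\Bigr|\le Cr
 \qquad\text{for }\chi=\varpi_i\text{ or }\psi_t,
\end{equation}
with $C$ independent of $k$ and $t$.

Put $A:=\sum_{u\in k\Z^n-\{0\}}e^{-\psi_t(\mu(u))}$, which does not depend on
$t$, and $B_t:=\sum_{j\ne0}e^{-tk|j|}$. Fix $k$ so large that $e^{2C}AB_1<1$ and
that $\psi_t(\mu(u))\ge2C+2$ on $k\Z^n-\{0\}$. Let $J(w)$ be the sum of the
numbers $|j|$ over the syllables $a^j$ of $w$. At least $(r-1)/2$ syllables lie
in $k\Z^n$, so \eqref{eqn.words} gives
\[
 \psi_t(\mu(w))\ge tJ(w)+r-C-1,\qquad
 |(\varpi_0-\varpi_1)(\mu(w))|\le J(w)+2Cr.
\]
The first inequality and \eqref{eqn.words} show that $\psi_t\circ\mu$ is proper
on $\Ga_k$. So $\delta_{\psi_t}(\Ga_k)$ is finite by \cite[Theorem 1.2]{CZZ}.
The two inequalities together show that it depends continuously on $t\in(0,1]$.

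By \eqref{eqn.words}, the series $\sum_we^{-\psi_t(\mu(w))}$ converges if
$e^{2C}AB_t<1$ and diverges if $e^{-2C}AB_t>1$. The first case occurs at $t=1$.
The second occurs for small $t$, since $B_t\to\infty$ as $t\to0$. Hence
$\delta_{\psi_t}(\Ga_k)=1$ for some $t$, and we take $\Ga=\Ga_k$ and
$\psi=\psi_t$.
\end{proof}

The following four examples prove the four parts of
Theorem~\ref{thm.examples}. We write $u=(x,y)\in\Z^2$ and
$\|u\|=\max\{|x|,|y|\}$.

\begin{example}[Failure of doubling]\label{ex.doubling}
Let $W=F=1+x^6+x^4y^4+y^6$. Every monomial $x^iy^j$ in a derivative of positive
order satisfies $2i+j<12$ and $i+2j<12$. It is therefore $O(F^\lambda)$ for some
$\lambda<1$, and $F$ is admissible. Since $F(ku)\asymp F(u)$, we may identify
$P$ with $\Z^2$.

Up to constants, the set $\{F\le T\}$ is given by $\|u\|\le T^{1/6}$ and
$|xy|\le T^{1/4}$. It has $\asymp T^{1/4}\log T$ elements. Write
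$w(A):=\sum_{u\in A}F(u)^{-1}$. For $x\ne0$, the sum of $F(x,y)^{-1}$ over
$|y|\le|x|$ is $\asymp|x|^{-11/2}$, and so is the sum over $|y|\le|x|^{1/2}$.
Hence
\begin{equation}\label{eqn.tail}
 w(\{\|u\|\ge Z\})\asymp Z^{-9/2}\qquad(Z\ge1).
\end{equation}

Suppose that $\nu$ is doubling for a visual metric of some Gromov model. Then
shadows with the same center and with two fixed large radii have comparable
measures. Apply Theorem~\ref{thm.global}, with two such radii, to a ray ending
in $gQ$. We obtain a constant $C'$ such that $S(g,r-c)\ll_cS(g,r)$ whenever
$C'\le r\le2\tau(g)-C'$. Put $\Theta(t):=w(P-P(t))$. We claim that, for every
$L>0$ and all large $t$,
\begin{equation}\label{eqn.doubling}
 w(g+P(t))\gg_L\Theta(t)\qquad(g\in P(t+L)).
\end{equation}
If $\tau(g)\le t$, then $0\in g+P(t)$ and this is clear. Otherwise,
Lemma~\ref{lem.cusp}(3) gives
\[
 w(g+P(t))\gg S(g,2\tau(g)-t+C_0)\gg_LS(g,t-C_0)\gg\Theta(t).
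\]

Choose $C$ with $P(t)+P(t)\subset P(t+C)$ for all $t$. Let $v\in P(t)$ have
maximal norm $Z$, so that $Z\to\infty$ as $t\to\infty$. Then
$\Theta(t)\gg Z^{-9/2}$ by \eqref{eqn.tail}. The set $2v+P(t)$ lies in
$\{\|u\|\ge Z\}$, so \eqref{eqn.doubling} gives $\Theta(t)\ll Z^{-9/2}$.

Suppose that $(j,0)\notin P(t+C)$ for some $j\ge1$. Then, for every $u$, at
least one of $u$ and $u+(j,0)$ lies outside $P(t)$. Summing over $j<x\le2j$ and
$|y|\le\sqrt j$ gives $\Theta(t)\gg j^{-9/2}$, and hence $j\gg Z$. The same
applies to $(0,j)$. So for large $t$ there is $j\asymp Z$ such that $(j,0)$ and
$(0,j)$ both lie in $P(t+C)$. A bounded multiple $g$ of $(j,j)$ has both
coordinates at least $2Z$, and it lies in $P(t+L)$ with $L$ independent of $t$.
On $g+P(t)$ we have $F\ge Z^8$. Therefore $w(g+P(t))\ll Z^{-6}$, which
contradicts \eqref{eqn.doubling}.
\end{example}

\begin{example}[A large cusp with positive Hausdorff measure]
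Let $F=1+(y-x^3)^4+x^{10}$ and $W=F^{17/25}$. Put $z=y-x^3$, and give $x$ and
$z$ the weights $2$ and $5$. Then $F\asymp1+(|x|^{1/2}+|z|^{1/5})^{20}$. In the
coordinates $(x,z)$, the two partial derivatives become
$\partial_x-3x^2\partial_z$ and $\partial_z$. Both lower the weighted degree,
so $F$ is admissible.

The set $\{F\le T\}$ contains $\asymp T^{1/10}\cdot T^{1/4}=T^{7/20}$ points of
any fixed lattice $k\Z^2$. Hence $1/W$ is summable, and
$\delta_\psi(P)=35/68>1/2$. Condition \eqref{eqn.sub} holds because
$F\asymp\|\rho\|$.

Let $A\subset\Z^2$ satisfy $F(u-v)\le T$ for all $u,v\in A$, and put
$Z=T^{1/4}$. Each vertical line contains $O(Z)$ points of $A$. Suppose that
three points of $A$ have first coordinates $x$, $x+a$ and $x+a+b$, with
$a,b>0$. Comparing their second coordinates gives
\[
 3ab(a+b)=(a+b)^3-a^3-b^3\le3Z.
\]
So $\min\{a,b\}\le Z^{1/3}$, and only $O(Z^{1/3})$ first coordinates occur in
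$A$. Thus $\#A\ll Z^{4/3}=T^{1/3}$, and $\kappa_\psi(P)\le25/51<1/2$. By
Theorem~\ref{thm.H} and Corollary~\ref{cor.kappa}, the measure $\nu$ is a
positive multiple of $\cH_\psi$.
\end{example}

\begin{example}[A small cusp with infinite Hausdorff measure]
Let $W=(1+x^2+y^2)^{15}(1+x^2+y^4)^{-6}$. Both polynomials are admissible, and
$W\ge(1+x^2+y^2)^3$. So $1/W$ is summable and $\delta_\psi(P)\le1/3$. However,
$W(j,\pm j)\asymp j^6$ while $W(2j,0)\asymp j^{18}$. Thus \eqref{eqn.sub} fails,
and $\cH_\psi(\La)=\infty$ by Theorem~\ref{thm.H}(1).
\end{example}

\begin{example}[The closed form without a Morse embedding]
Let $F_1=1+x^2+y^2$, let $F_2$ be the polynomial of Example~\ref{ex.doubling},
and take $(c_1,c_2)=(2,0)$. Then $W=F_1^2$ satisfies condition (3) of
Theorem~\ref{thm.closed}. The function $(\psi+\varpi_2)\circ\mu$ is also proper
on $\Ga$, so a positive multiple of $\psi+\varpi_2$ has critical exponent $1$.
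On $P$, the exponential of this function is $\asymp F_1^2F_2$. This is
$\asymp j^{10}$ at $(j,0)$ and at $(0,j)$, but $\asymp j^{12}$ at $(j,j)$. So
condition (3) fails for that multiple. By Theorem~\ref{thm.closed}, the group
$\Ga$ is not $\theta$-Morse relative to $P$.
\end{example}

\end{document}
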